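\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\wkl}{\mathsf{WKL}}
\newcommand{\rt}{\mathsf{RT}}
\newcommand{\rrt}{\mathsf{RRT}}
\newcommand{\ts}{\mathsf{TS}}
\newcommand{\fs}{\mathsf{FS}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Pcal}{\mathcal{P}}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\Cod}{Cod}

\title{Separating the rainbow Ramsey theorem from the thin set theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
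The rainbow Ramsey theorem for $n$-tuples ($\rrt^n_2$) says that a coloring of $[\Nb]^n$ which uses each color at most twice is injective on the $n$-tuples of some infinite set. The thin set theorem ($\ts^n$) says that any coloring of $[\Nb]^n$ by integers omits a color on some infinite set. We prove that $\rrt^n_2$ does not imply $\ts^n$ over $\rca$ for any $n\geq 3$, even together with weak K\"onig's lemma and Ramsey's theorem for pairs. The non-implication was previously known for $n=2$. It follows that, for $n\geq 2$, $\rrt^n_2$ implies $\ts^m$ exactly when $m<n$, and that it is strictly weaker than the free set theorem for $n$-tuples. For triples, we also obtain the separation in an $\omega$-model.
\end{abstract}

\maketitle

\section{Introduction}

This paper compares two weak forms of Ramsey's theorem. In the first, the solution must never repeat a color. In the second, it must miss one. We determine for which sizes of tuples the first implies the second.

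The comparison takes place in reverse mathematics, where a theorem is measured by its consequences over the base system $\rca$ of second-order arithmetic. This system consists of the basic axioms of arithmetic, $\Delta^0_1$ comprehension and $\Sigma^0_1$ induction. A model whose integers are standard is an \emph{$\omega$-model}, and can be identified with a Turing ideal. We write $\wkl$ for weak K\"onig's lemma, and $\rt^n_k$ for Ramsey's theorem for $k$-colorings of $n$-tuples. We refer to Simpson~\cite{Simpson} for background.

\begin{definition}[Thin set and free set theorems]
Let $c:[\Nb]^n\to\Nb$. A set $H$ is \emph{thin} for $c$ if $c([H]^n)\neq\Nb$. It is \emph{free} for $c$ if $c(\sigma)\notin H\setminus\sigma$ for all $\sigma\in[H]^n$. The statements $\ts^n$ and $\fs^n$ assert that each such $c$ has an infinite thin set and an infinite free set, respectively.
\end{definition}

Both statements are due to Friedman. Cholak, Giusto, Hirst and Jockusch~\cite{CGHJ} showed that $\rt^n_2$ implies $\fs^n$, which implies $\ts^n$. They also showed that, for $n\geq2$, some computable instance of $\ts^n$ has no $\Sigma^0_n$ solution.

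\begin{definition}[Rainbow Ramsey theorem]
A coloring $e:[\Nb]^n\to\Nb$ is \emph{$k$-bounded} if it takes each value at most $k$ times. A set $H$ is a \emph{rainbow} for $e$ if $e$ is injective on $[H]^n$. The statement $\rrt^n_k$ asserts that each $k$-bounded coloring of $[\Nb]^n$ has an infinite rainbow.
\end{definition}

Csima and Mileti~\cite{CM} proved the same $\Sigma^0_n$ lower bound for $\rrt^n_2$, so the arithmetical hierarchy does not tell these statements apart. Wang~\cite{WangWeak} proved that $\fs^n$ implies $\rrt^n_2$, and that none of the three statements implies arithmetical comprehension. In the other direction, Patey~\cite{PateyRainbow} derived $\ts^n$ from $\rrt^{n+1}_2$. This leaves the following question.

\begin{quote}
$\bullet$\ Is the extra coordinate needed? That is, does $\rrt^n_2$ imply $\ts^n$, or even $\fs^n$?
\end{quote}

For pairs, the answer comes from algorithmic randomness. Every 2-random set computes a solution to each computable instance of $\rrt^2_2$~\cite{CM}, and Kang~\cite{Kang} showed that $\rrt^2_2$ does not imply $\ts^2$. For triples, Wang~\cite{WangRainbows} constructed low$_3$ rainbows. For arbitrary $n\geq2$, Patey~\cite[Section~9.3]{PateyThesis} separated the two statements under computable reducibility, which rules out a proof of $\ts^n$ by a single application of $\rrt^n_2$. To our knowledge, the implication over $\rca$ was open for every $n\geq3$.

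\subsection{Main results}

The feature of the rainbow Ramsey theorem that we exploit is best stated in terms of set mappings.

\begin{definition}[Set mappings of bounded depth]
A \emph{set mapping} is a set $f$ of pairs $(\sigma,w)$, where $\sigma$ is a finite set of integers and $w\notin\sigma$. Put $f(\sigma)=\{w:(\sigma,w)\in f\}$.
\begin{itemize}
\item[(1)] $f$ has \emph{width $b$} if $|f(\sigma)|\leq b$ for every $\sigma$.
\item[(2)] $f$ has \emph{depth $s$} if, for every $(\sigma,w)\in f$, at most $s$ elements of $\sigma$ are larger than $w$.
\item[(3)] A set $H$ is \emph{$f$-free} if no $(\sigma,w)\in f$ has $\sigma\cup\{w\}\subseteq H$.
\end{itemize}
The statement $\fs[s]$ asserts that, for every $b$, every set mapping of width $b$ and depth $s$ has an infinite free set.
\end{definition}

There is no bound on the size of $\sigma$. An instance of $\fs^n$ is a set mapping of depth $n$. For the rainbow Ramsey theorem, depth $n-1$ is enough.

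\begin{lemma}\label{lem:rainbow}
Over $\rca$, $\fs[n-1]$ implies $(\forall k)\rrt^n_k$.
\end{lemma}
\begin{proof}
Let $e:[\Nb]^n\to\Nb$ be $k$-bounded. For $\tau\in[\Nb]^n$, put $(\tau,w)$ in $f$ if there is some $\sigma\neq\tau$ with $e(\sigma)=e(\tau)$ and $w=\max(\sigma\triangle\tau)\in\sigma$. Such a $\sigma$ is included in $\tau\cup[0,w]$, so $f$ exists by $\Delta^0_1$ comprehension. It has width $k$. It has depth $n-1$, because $\tau\setminus\sigma$ is nonempty and lies below $w$. Given two distinct tuples of the same color, one of them contains the maximum of their symmetric difference. Hence every $f$-free set is a rainbow.
\end{proof}

Our first theorem shows that this difference of depth cannot be overcome.

\begin{theorem}\label{thm:main}
Let $n\geq2$. Over $\rca$, $\wkl+\fs[n-1]$ does not imply $\ts^n$. In particular, $\wkl+(\forall k)\rrt^n_k$ does not imply $\ts^n$. If $n\geq3$, this remains true after adding $\rt^2_2$.
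\end{theorem}

\begin{corollary}
Let $n\geq2$ and $m\geq1$. Over $\rca$, $\rrt^n_2$ implies $\ts^m$ if and only if $m<n$. Moreover, $\rrt^n_2$ is strictly weaker than $\fs^n$.
\end{corollary}
\begin{proof}
Ignoring the last coordinate shows that $\ts^{m+1}$ implies $\ts^m$. The first claim thus follows from Theorem~\ref{thm:main} and from Patey's implication $\rrt^n_2\to\ts^{n-1}$, whose proof we recall. Given $c:[\Nb]^{n-1}\to\Nb$, give $\{u\}\cup\sigma$ and $\{v\}\cup\sigma$ the same color whenever $u<v<\min\sigma$ and $c(\sigma)=\langle u,v\rangle$, and make no other identification. If $u<v$ are the first two elements of a rainbow, the rest of it omits the color $\langle u,v\rangle$. The second claim holds because $\fs^n$ implies both $\rrt^n_2$ and $\ts^n$.
\end{proof}

The models built for Theorem~\ref{thm:main} have nonstandard integers. For triples, a different argument shows that the separation does not depend on a failure of induction.

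\begin{theorem}\label{thm:omega}
There is an $\omega$-model of $\rca+\wkl+\rt^2_2+\fs[2]$, and hence of $(\forall k)\rrt^3_k$, in which $\ts^3$ fails.
\end{theorem}

We do not obtain an $\omega$-model for $n\geq4$; see Question~\ref{q:omega}.

\subsection{Organization}
Section~\ref{sec:cut} contains the proof of Theorem~\ref{thm:main}. We define patterned trees in subsection~\ref{sub:trees}, and prove a canonization lemma and a free set lemma for them in subsections~\ref{sub:canon} and~\ref{sub:free}. The model is built in subsection~\ref{sub:model}. Section~\ref{sec:omega} contains the proof of Theorem~\ref{thm:omega}.

\subsection{Notation}
We identify $L\in\omega$ with $\{0,\dots,L-1\}$. Intervals are intervals of integers. We write $A<B$ when each element of $A$ is smaller than each element of $B$, and $[Z]^{<n}$ for the set of subsets of $Z$ with fewer than $n$ elements. The letters $\sigma,\tau,\rho$ denote finite sets, possibly empty. For finite $F$, a computation with oracle $X\oplus F$ is said to converge only if it asks no question about $F$ beyond $\max F$.

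\section{Rainbows without thin sets}\label{sec:cut}

Throughout this section, $n\geq2$ is fixed. Our goal is the following.

\begin{theorem*}[\ref{thm:main}]
Over $\rca$, $\wkl+\fs[n-1]$ does not imply $\ts^n$. If $n\geq3$, this remains true after adding $\rt^2_2$.
\end{theorem*}

We use the indicator method of Kirby and Paris~\cite{KP}, which Patey and Yokoyama~\cite{PY} applied to Ramsey's theorem for pairs. Our finite trees resemble the $\omega^q$-large sets of Ketonen and Solovay~\cite{KS}. The idea of imposing a relation between the blocks of a large set appears in Le~Hou\'erou, Levy Patey and Yokoyama~\cite{LPY}. Here the $n$-tuples of blocks carry a coloring which contains all small colorings. This property prevents thin sets, and it survives any partition of the tuples of size less than $n$.

\subsection{Patterned trees}\label{sub:trees}

A \emph{pattern} of size $L$ is a function $p:[L]^n\to\omega$. An \emph{embedding} of $p$ into a pattern $p'$ of size $L'$ is an increasing map $\iota:L\to L'$ with $p'(\iota[A])=p(A)$ for all $A\in[L]^n$. A pattern is \emph{$k$-universal} if every pattern $[k]^n\to k$ embeds into it.

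A $k$-universal pattern has size at least $k$, and every pattern of size at most $k$ with values below $k$ embeds into it. For each $k\geq1$, fix a $k$-universal pattern $u_k$, obtained by placing the required patterns side by side. We need the theorem of Ne\v{s}et\v{r}il and R\"odl~\cite{NR} and of Abramson and Harrington~\cite{AH}, in the following form.

\begin{theorem}[\cite{NR,AH}]\label{thm:NR}
For every pattern $p$ and every $K$, there is a pattern $p^*$, of some size $L$, with the following property. For every $\chi:[L]^{<n}\to K$, there is an embedding of $p$ into $p^*$ such that, for $A$ included in its range, $\chi(A)$ depends only on $|A|$.
\end{theorem}

Indeed, the cited theorem says that the finite linear orders equipped with a coloring of their $n$-tuples by a fixed finite set form a Ramsey class. For $j<n$, all substructures of size $j$ are isomorphic, and we apply the Ramsey property once for each $j$.

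\begin{definition}\
\begin{itemize}
\item[(1)] A \emph{$0$-tree} is an interval $(x,y]$ together with a subset of it, whose elements are its \emph{points}.
\item[(2)] A \emph{$(q+1)$-tree} consists of an interval $(x,y]$, a pattern of some size $L$, and $q$-trees $T_0,\dots,T_{L-1}$, its \emph{children}. Their intervals $J_0<\dots<J_{L-1}$ are included in $(x,y]$. Its points are those of its children.
\item[(3)] For a $q$-tree $T$ with interval $(x,y]$, we call $q$ its \emph{rank}, put $x(T)=x$, and write $\pt(T)$ for its set of points. The \emph{nodes} of $T$ are $T$ itself and the nodes of its children.
\item[(4)] A \emph{subtree} of a $0$-tree is obtained by deleting points. A subtree of a $(q+1)$-tree is obtained by deleting children, restricting the pattern accordingly, and replacing each remaining child by one of its subtrees. Intervals are left unchanged.
\item[(5)] Let $g:\omega\to\omega\setminus\{0\}$. A tree is \emph{$g$-wide} if each node $U$ of rank $0$ has at least $g(x(U))$ points, and each other node $U$ has a $g(x(U))$-universal pattern.
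\end{itemize}
\end{definition}

In this section, all functions named $g$ or $h$ take positive values. If $g'\geq g$, then every $g'$-wide tree is $g$-wide. By induction on $q$, for all $g$ and $x$ there is a $g$-wide $q$-tree $T$ with $x(T)=x$: use the pattern $u_{g(x)}$ and build the children from left to right.

A coloring $c$ of $n$-tuples \emph{agrees} with $T$ if, for every node with pattern $p$ and children on intervals $J_0,\dots,J_{L-1}$,
\[
c(\{z_l:l\in A\})=p(A)\qquad\text{whenever }A\in[L]^n\text{ and }z_l\in J_l\text{ for }l\in A.
\]
The $z_l$ range over the whole intervals, and need not be points. Since $n\geq2$, a given $n$-tuple is spread over $n$ distinct children of at most one node. Hence some coloring agrees with $T$. Such a coloring also agrees with the nodes and the subtrees of $T$.

\subsection{Colorings of short tuples have canonical subtrees}\label{sub:canon}

Let $T$ be a $q$-tree and $\sigma\in[\pt(T)]^{<n}$. If $q=0$, the \emph{shape} of $\sigma$ is $|\sigma|$. Otherwise, it is the sequence, from left to right, of the shapes of the nonempty sets among the $\sigma\cap\pt(T_l)$. The shape does not record which children are met. It determines $|\sigma|$, and is unchanged in any subtree containing $\sigma$. The number $d_q$ of possible shapes is finite and depends only on $q$ and $n$.

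We say that $T$ is \emph{canonical} for a coloring $\chi$ of $[\pt(T)]^{<n}$ if $\chi(\sigma)$ depends only on the shape of $\sigma$.

The next two inductions shrink the children $T_0,\dots,T_{L-1}$ of a tree to subtrees $T'_{L-1},\dots,T'_0$, from right to left. In both, we use the notation
\[
x_l=x(T_l),\qquad P_l=\bigcup_{j<l}\pt(T_j),\qquad Q_l=\bigcup_{j\geq l}\pt(T'_j).
\]
For $l<L$ we have $P_l\subseteq[0,x_l]$, so $P_l$ has at most $2^{x_l+1}$ subsets. The \emph{profile} of $\rho\in[Q_l]^{<n}$ is the sequence of the shapes of all the sets $\rho\cap\pt(T'_j)$ for $l\leq j<L$, including the empty ones. If the children have rank $q$, there are at most $d_q^L$ profiles for each $l$.

\begin{lemma}\label{lem:canon}
For all $q$, $g$ and $h$, there is a function $g'$ with the following property. For every $g'$-wide $q$-tree $T$ and every $\chi:[\pt(T)]^{<n}\to h(x(T))$, some $g$-wide subtree of $T$ is canonical for $\chi$.
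\end{lemma}
\begin{proof}
We argue by induction on $q$. The case $q=0$ is the finite Ramsey theorem. Assume the lemma for $q$.

Let $K(x)$ be the number of partial functions into $h(x)$ defined on sequences of fewer than $n$ shapes of rank $q$. Let $p_x$, of size $L(x)$, be given by Theorem~\ref{thm:NR} for $u_{g(x)}$ and $K(x)$. Put
\[
h_1(z)=\max_{x\leq z}\,(h(x)+1)^{2^{z+1}d_q^{L(x)}},
\]
and let $g_1$ be given by the induction hypothesis for $g$ and $h_1$. Choose $g'\geq g_1$ so that $p_x$ embeds into every $g'(x)$-universal pattern.

Let $T$ be a $g'$-wide $(q+1)$-tree, let $x=x(T)$, and let $\chi$ be given. After deleting children, we may assume that the pattern of $T$ is $p_x$. Put $L=L(x)$. We choose $g$-wide subtrees $T'_l$ so that the following holds for each $l\leq L$.
\begin{itemize}
\item[$(*)_l$] For $\tau\subseteq P_l$ and $\rho\subseteq Q_l$ with $|\tau\cup\rho|<n$, the color $\chi(\tau\cup\rho)$ depends only on $\tau$ and on the profile of $\rho$.
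\end{itemize}
The statement $(*)_L$ is trivial. Suppose that $(*)_{l+1}$ holds. Color each $\sigma\in[\pt(T_l)]^{<n}$ by the partial function
\[
(\tau,\ \text{profile of }\rho)\longmapsto\chi(\tau\cup\sigma\cup\rho),
\]
where $\tau\subseteq P_l$, $\rho\subseteq Q_{l+1}$ and $|\tau\cup\sigma\cup\rho|<n$. This function is well defined by $(*)_{l+1}$. Since $x\leq x_l$, at most $h_1(x_l)$ colors are used. As $T_l$ is $g_1$-wide, it has a $g$-wide subtree $T'_l$ which is canonical for this coloring. Then $(*)_l$ holds.

By $(*)_0$, the color of $\rho\in[Q_0]^{<n}$ depends only on its profile. Color each set $A=\{l_1<\dots<l_j\}\in[L]^{<n}$ by the partial function sending $(s_1,\dots,s_j)$ to $\chi(\rho)$, where $\rho$ meets exactly $T'_{l_1},\dots,T'_{l_j}$, in sets of shapes $s_1,\dots,s_j$. At most $K(x)$ colors are used. So $p_x$ contains a copy of $u_{g(x)}$ on which the color of $A$ depends only on $|A|$. Keeping the $T'_l$ with $l$ in this copy gives a $g$-wide canonical subtree.
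\end{proof}

When $n\geq3$, Lemma~\ref{lem:canon} applies to colorings of pairs, extended by $0$ to the other sizes. We can then reach a homogeneous set by giving up half of the rank.

\begin{lemma}\label{lem:pairs}
Let $n\geq3$, and let $T$ be a $g$-wide $q$-tree which is canonical for a $2$-coloring $\chi$ of pairs. There is a $g$-wide $\lfloor q/2\rfloor$-tree $T^*$, whose interval and points are included in those of $T$, such that $\pt(T^*)$ is homogeneous for $\chi$. Moreover, every coloring which agrees with $T$ agrees with $T^*$.
\end{lemma}
\begin{proof}
All singletons have the same shape. So the shape of a pair, and hence its color, is determined by the least rank of a node containing it. Choose ranks $j_0<\dots<j_{\lfloor q/2\rfloor}$ in $[0,q]$ which give the same color.

For each node $U$ of rank $j_t$, we define a $t$-tree $U^*$ on the same interval. Suppose $t=0$. If $j_0=0$, let $U^*=U$, and otherwise take one point from each child of $U$. Suppose $t>0$. Choose a node $V$ of rank $j_{t-1}$ in each child of $U$. The children of $U^*$ are the trees $V^*$, and its pattern is that of $U$.

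Let $T^*=U^*$ for any node $U$ of rank $j_{\lfloor q/2\rfloor}$. Wideness and agreement are inherited at each node. For any two points of $T^*$, the least rank of a node of $T$ containing both is one of the $j_t$. So $\pt(T^*)$ is homogeneous.
\end{proof}

\subsection{Set mappings of depth $n-1$ have free subtrees}\label{sub:free}

\begin{lemma}\label{lem:free}
For all $q$, $g$ and $h$, there is a function $g'$ with the following property. For every $g'$-wide $q$-tree $T$ and every set mapping $f$ of width $h(x(T))$ and depth $n-1$, some $g$-wide subtree of $T$ has an $f$-free set of points.
\end{lemma}
\begin{proof}
We argue by induction on $q$. For $q=0$, write $k=g(x)$ and take $g'(x)>k+k2^kh(x)$. Given $T$ with $x(T)=x$, choose distinct points $z_0,\dots,z_{k-1}$ uniformly at random. For $A\subseteq k$ and $j\in k\setminus A$, the probability that $z_j\in f(\{z_i:i\in A\})$ is at most $h(x)/(g'(x)-k)$. There are at most $k2^k$ such events, so some choice avoids them all.

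Assume the lemma for $q$. Let $L(x)$ be the size of $u_{g(x)}$. Choose $h_1$ so that, for all $x\leq z$ and with $N=2^{z+1}$,
\[
h_1(z)\geq N\,d_q^{L(x)}\,h(x)\qquad\text{and}\qquad h_1(z)\geq(N^N+1)^{d_q^{L(x)}}.
\]
Let $g_1$ be given by Lemma~\ref{lem:canon} for $q$, $g$ and $h_1$. Let $g_2$ be given by the induction hypothesis for $g_1$ and $h_1$. Choose $g'\geq g_2$ so that $u_{g(x)}$ embeds into every $g'(x)$-universal pattern.

Let $T$ be a $g'$-wide $(q+1)$-tree, let $x=x(T)$, and let $f$ be given. After deleting children, we may assume that the pattern of $T$ is $u_{g(x)}$. Put $L=L(x)$. For a finite set $\rho$, let $\Theta_l(\rho)$ be the function
\[
\tau\longmapsto f(\tau\cup\rho)\cap P_l\qquad(\tau\subseteq P_l).
\]
We choose $g$-wide subtrees $T'_l$ so that the following holds for each $l\leq L$.
\begin{itemize}
\item[$(\dagger)_l$] For $\rho\in[Q_l]^{<n}$, the function $\Theta_l(\rho)$ depends only on the profile of $\rho$.
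\end{itemize}
The statement $(\dagger)_L$ is trivial. Suppose that $(\dagger)_{l+1}$ holds. We shrink $T_l$ twice.

\smallskip
\emph{First step.} For $\sigma\subseteq\pt(T_l)$, put
\[
f_l(\sigma)=\bigcup\bigl\{f(\tau\cup\sigma\cup\rho)\cap\pt(T_l):\tau\subseteq P_l,\ \rho\in[Q_{l+1}]^{<n}\bigr\}.
\]
By $(\dagger)_{l+1}$, each term of this union depends only on $\sigma$, $\tau$ and the profile of $\rho$. So $f_l$ is a set mapping of width $h_1(x_l)$. It has depth $n-1$ because $f$ does. By the choice of $g_2$, there is a $g_1$-wide subtree $S_l$ of $T_l$ such that $\pt(S_l)$ is $f_l$-free.

\smallskip
\emph{Second step.} Color each $\sigma\in[\pt(S_l)]^{<n}$ by the partial function
\[
\text{profile of }\rho\longmapsto\Theta_l(\sigma\cup\rho)\qquad(\rho\subseteq Q_{l+1},\ |\sigma\cup\rho|<n).
\]
It is well defined, since $\Theta_l(\sigma\cup\rho)(\tau)=\Theta_{l+1}(\rho)(\tau\cup\sigma)\cap P_l$. At most $h_1(x_l)$ colors are used. Let $T'_l$ be a $g$-wide subtree of $S_l$ which is canonical for this coloring. Then $(\dagger)_l$ holds.

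\smallskip
The subtree with children $T'_0,\dots,T'_{L-1}$ is $g$-wide, and its set of points is $Q_0$. Suppose that $(\sigma,w)\in f$ and $\sigma\cup\{w\}\subseteq Q_0$, say with $w\in\pt(T'_l)$. The elements of $\sigma\cap Q_{l+1}$ are larger than $w$, so there are fewer than $n$ of them. Hence $w\in f_l(\sigma\cap\pt(T'_l))$, which contradicts the first step.
\end{proof}

\subsection{$\fs[n-1]$ does not imply $\ts^n$}\label{sub:model}

Let $M$ be a model of Peano arithmetic. A \emph{proper cut} of $M$ is a nonempty proper initial segment $I$ with no maximum. It is \emph{semiregular} if $S\cap I$ is bounded in $I$ for every $M$-finite set $S$ whose cardinality belongs to $I$. Let $\Cod(M/I)$ be the collection of the sets $S\cap I$ with $S$ an $M$-finite set.

\begin{theorem}[{Kirby and Paris~\cite{KP}; see~\cite[Section~IX.3]{Simpson}}]\label{thm:KP}
If $I$ is a proper semiregular cut of $M$, then $(I,\Cod(M/I))\models\rca+\wkl$.
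\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g_0(x)=x+n+1$. Given $g_t$, choose $g_{t+1}\geq g_t$ which serves as $g'$ in Lemmas~\ref{lem:canon} and~\ref{lem:free}, for $g=g_t$, for $h(x)=x+2$ and for all $q\leq t$. Let $M$ be a countable nonstandard elementary extension of $(\omega,+,\times,(t,x)\mapsto g_t(x))$. The properties of the $g_t$ just listed, the existence of $g_t$-wide trees, and Lemma~\ref{lem:pairs} for the $g_t$ are first-order statements. So they hold in $M$.

Fix a nonstandard $q_0$ and, in $M$, a $g_{2q_0}$-wide $q_0$-tree $T^0$ with interval $(0,y_0]$. Fix an $M$-finite coloring $c$ of the $n$-tuples from $[0,y_0]$ which agrees with $T^0$.

A \emph{condition} is an $M$-finite $g_t$-wide $q$-tree with which $c$ agrees, where $q$ and $t-q$ are positive and nonstandard. Thus $T^0$ is a condition. A condition $T'$ \emph{extends} $T$ if its interval and its points are included in those of $T$. Each child of a condition is a condition extending it.

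\begin{lemma}\label{lem:dense}
Let $T$ be a condition and $x=x(T)$. Each of the following can be achieved by some extension $T'$ of $T$.
\begin{itemize}
\item[(a)] Some point of $T$ lies in $(x,x(T')]$.
\item[(b)] Given an $M$-finite set $S$ with $|S|\leq x$, the interval of $T'$ is disjoint from $S$.
\item[(c)] Given an $M$-finite set $H$ and $i\leq x$, either the interval of $T'$ is disjoint from $H$, or $c(\sigma)=i$ for some $n$-tuple $\sigma\subseteq H\cap(x,x(T')]$.
\item[(d)] Given an $M$-finite set mapping $f$ of width $x$ and depth $n-1$, the set $\pt(T')$ is $f$-free.
\item[(e)] If $n\geq3$, given an $M$-finite $2$-coloring of the pairs of points of $T$, the set $\pt(T')$ is homogeneous.
\end{itemize}
\end{lemma}
\begin{proof}
The pattern of $T$ is $(x+n+1)$-universal. For (a), take the second child. For (b), there are more than $x$ children, and their intervals are disjoint.

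For (c), the constant pattern of size $n+1$ and value $i$ embeds into the pattern of $T$. This gives $n+1$ children. If the interval of one of the first $n$ is disjoint from $H$, take that child. Otherwise, form $\sigma$ by choosing an element of $H$ in each of these $n$ intervals, and take the last child. Then $c(\sigma)=i$, because $c$ agrees with $T$.

Item (d) follows from Lemma~\ref{lem:free}, which lowers $t$ by one. Item (e) follows from Lemmas~\ref{lem:canon} and~\ref{lem:pairs}, which lower $t$ by one and replace $q$ by $\lfloor q/2\rfloor$.
\end{proof}

There are countably many tasks of the forms (b)--(e). List them so that each occurs infinitely often. We build conditions $T^0,T^1,\dots$, each extending the previous one. At step $s$, we carry out the $s$th task if the current left endpoint is large enough for Lemma~\ref{lem:dense} to apply. In any case, we then apply (a). Let
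\[
I=\{z\in M:z\leq x(T^s)\text{ for some }s\in\omega\}.
\]
By (a), $I$ has no maximum, and $\pt(T^s)\cap I$ is unbounded in $I$ for every $s$. Moreover, $I$ lies below the right endpoint of every $T^s$. So $I$ is a proper cut, and any set disjoint from the interval of some $T^s$ has bounded intersection with $I$. Every task whose numerical bound belongs to $I$ is eventually carried out. By (b), $I$ is semiregular. Hence $\mathcal M=(I,\Cod(M/I))$ satisfies $\rca+\wkl$.

\smallskip
\emph{$\mathcal M$ satisfies $\fs[n-1]$.} Let $f$ be $M$-finite, and suppose that in $\mathcal M$ the set $f\cap I$ is a set mapping of width $b\in I$ and depth $n-1$. In $M$, define $\tilde f(\sigma)$ to consist of the $b$ least numbers $w\notin\sigma$ such that $(\sigma,w)\in f$ and fewer than $n$ elements of $\sigma$ exceed $w$. If there are fewer than $b$ such numbers, take them all. Then $\tilde f$ has width $b$ and depth $n-1$. It contains $f\cap I$, because $I$ is an initial segment. By (d), some $\pt(T^s)$ is $\tilde f$-free, and $\pt(T^s)\cap I$ is a solution in $\mathcal M$.

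\smallskip
\emph{$\mathcal M$ satisfies $\rt^2_2$ if $n\geq3$.} Any $2$-coloring of $[I]^2$ in $\mathcal M$ is the restriction of an $M$-finite $2$-coloring of the pairs from $[0,y_0]$. So (e) provides a solution.

\smallskip
\emph{$\mathcal M$ does not satisfy $\ts^n$.} Put $c'(\sigma)=\min\{c(\sigma),\min\sigma\}$. Then $c'$ maps $[I]^n$ into $I$, so its restriction is an instance of $\ts^n$ in $\mathcal M$. Let $H$ be $M$-finite with $H\cap I$ unbounded in $I$, and let $i\in I$. When task (c) is carried out for $H$ and $i$, the first alternative is impossible. So there is an $n$-tuple $\sigma\subseteq H\cap I$ with $c(\sigma)=i<\min\sigma$, and then $c'(\sigma)=i$. Since $i$ was arbitrary, $H\cap I$ is not thin. This proves Theorem~\ref{thm:main}.
\end{proof}

\section{$\rrt^3_2$ does not imply $\ts^3$ over $\omega$-models}\label{sec:omega}

We now turn to Theorem~\ref{thm:omega}. We use preservation of hyperimmunity, as developed by Patey~\cite{PateyIter,PateyWeakness}. We start with infinitely many hyperimmune sets. Infinitely many of them may lose their hyperimmunity along the way, but the indices of the remaining ones will contain every pattern of pairs.

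\subsection{Tame sets compute no thin set}

In this section, patterns are patterns of pairs. Fix a computable $\pi:[\omega]^2\to\omega$ into which every pattern embeds. A set $S\subseteq\omega$ is \emph{rich} if every pattern embeds into the restriction of $\pi$ to $S$.

\begin{lemma}\label{lem:rich}
If $S_0\cup S_1$ is rich, then $S_0$ or $S_1$ is rich.
\end{lemma}
\begin{proof}
Suppose that $p_0$ has no copy in $S_0$ and $p_1$ has no copy in $S_1$. Let $p$ contain both, and let $p^*$ be given by Theorem~\ref{thm:NR} with $n=K=2$. A copy of $p^*$ in $S_0\cup S_1$ contains a copy of $p$ lying in $S_0$ or in $S_1$, a contradiction.
\end{proof}

Fix an increasing $\emptyset'$-computable sequence $0=a_0<a_1<\cdots$ such that, for every computable function $g$, we have $g(a_m)<a_{m+1}$ for almost all $m$. Let $A_i$ be the union of the intervals $[a_m,a_{m+1})$ with $m=\langle i,j\rangle$ for some $j$. The sets $A_i$ form a $\Delta^0_2$ partition of $\omega$.

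An \emph{array} is a sequence $(V_t)_{t\in\omega}$ of nonempty finite sets with $\min V_t>t$, given by canonical indices. We regard every convergent computation $\Phi_e^X(t)$ as giving such a set $V_t$.

\begin{definition}\
\begin{itemize}
\item[(1)] $\Lambda(X)$ is the set of all $i$ such that every $X$-computable array has a member included in $A_i$. Equivalently, the complement of $A_i$ is $X$-hyperimmune.
\item[(2)] For a finite set $\Gamma$, a set $X$ is \emph{$\Gamma$-tame} if $\Lambda(X)$ is rich and includes $\Gamma$. It is \emph{tame} if it is $\emptyset$-tame.
\item[(3)] A problem \emph{preserves tameness} if the following holds for every finite $\Gamma$, every $\Gamma$-tame $X$ and every infinite $Y\leq_TX$: each $X$-computable instance has a solution $G\subseteq Y$ such that $X\oplus G$ is $\Gamma$-tame. It \emph{strongly preserves tameness} if this holds for arbitrary instances.
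\end{itemize}
\end{definition}

By the choice of the $a_m$, we have $\Lambda(\emptyset)=\omega$, so $\emptyset$ is tame. If $Z\leq_TX$, then $\Lambda(Z)\supseteq\Lambda(X)$. So $\Gamma$-tameness is closed downward under Turing reducibility.

\begin{proposition}\label{prop:instance}
Some computable instance of $\ts^3$ has no tame solution.
\end{proposition}
\begin{proof}
Let $\lambda(x,z)$ be a computable function whose limit in $z$ is the $i$ with $x\in A_i$. For $x<y<z$, put $c(x,y,z)=\pi(\{\lambda(x,z),\lambda(y,z)\})$ if these two values differ, and $c(x,y,z)=0$ otherwise.

Let $H$ be infinite and tame. Using an array of singletons from $H$, we see that $H$ meets $A_i$ for every $i\in\Lambda(H)$. Let $v$ be a color. By richness, there are $i\neq i'$ in $\Lambda(H)$ with $\pi(\{i,i'\})=v$. An element of $H\cap A_i$, an element of $H\cap A_{i'}$ and a large enough $z\in H$ form a triple of color $v$. So $H$ is not thin.
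\end{proof}

Recall that an infinite set is \emph{cohesive} for a sequence of sets if it is almost included in, or almost disjoint from, each of them. The next lemma is known; see~\cite{PateyIter}.

\begin{lemma}\label{lem:basis}
Let $X$ be a set.
\begin{itemize}
\item[(1)] Every nonempty $\Pi^{0,X}_1$ class in $2^\omega$ has a member $P$ with $\Lambda(X\oplus P)=\Lambda(X)$.
\item[(2)] For every infinite $Y\leq_TX$, every uniformly $X$-computable sequence of sets has a cohesive set $C\subseteq Y$ with $\Lambda(X\oplus C)=\Lambda(X)$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) The hyperimmune-free basis theorem~\cite{JS} gives a member $P$ such that every $X\oplus P$-computable function is bounded by an $X$-computable one. So each $X\oplus P$-computable array is included, term by term, in an $X$-computable array of intervals.

(2) Use Mathias conditions $(F,Z)$ with $Z\subseteq Y$ infinite and $X$-computable. A sufficiently generic set is cohesive. Fix a condition, an index $e$ and some $i\in\Lambda(X)$. If for some $t$ no $\rho\subseteq Z$ makes $\Phi_e^{X\oplus(F\cup\rho)}(t)$ converge, then the condition forces partiality. Otherwise, the first outputs found form an $X$-computable array. One of them is included in $A_i$, and we add the corresponding $\rho$ to $F$.
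\end{proof}

\subsection{Omitting a color of singletons preserves tameness}

The following argument combines Seetapun's forcing~\cite{SS} with the counting of preserved hyperimmunities from~\cite{PateyWeakness}.

\begin{lemma}\label{lem:colors}
Let $X$ be $\Gamma$-tame, let $Y\leq_TX$ be infinite, and let $\chi:Y\to K$ be an arbitrary finite coloring. There is an infinite $G\subseteq Y$ such that $X\oplus G$ is $\Gamma$-tame and $|\chi[G]|\leq|\Gamma|+1$.
\end{lemma}
\begin{proof}
By iteration, it suffices to omit one color when $K\geq|\Gamma|+2$. We may assume that $\chi$ is not constant on any infinite $Z\subseteq Y$ with $\Lambda(X\oplus Z)=\Lambda(X)$, since such a $Z$ would be as required.

A \emph{condition} is a tuple $(F_0,\dots,F_{K-1},Z)$ of subsets of $Y$. Here $F_j$ is finite and omits the color $j$, the set $Z$ is infinite and lies above all the $F_j$, and $\Lambda(X\oplus Z)=\Lambda(X)$. An extension adds elements of $Z$ to the $F_j$ and shrinks $Z$. By our assumption, each $F_j$ can always be enlarged. So a sufficiently generic filter yields infinite sets $G_0,\dots,G_{K-1}$. Consider the requirements
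\[
\mathcal R^j_{i,e}:\quad\text{if $\Phi_e^{X\oplus G_j}$ is total, then one of its values is included in $A_i$.}
\]

We claim that for $i\in\Lambda(X)$, $j\neq j'$ and any $e,e'$, each condition has an extension forcing $\mathcal R^j_{i,e}\vee\mathcal R^{j'}_{i,e'}$. Let $\Pcal_t$ be the $\Pi^{0,X\oplus Z}_1$ class of all partitions $Z=W\sqcup W'$ such that
\[
\Phi_e^{X\oplus(F_j\cup\rho)}(t)\uparrow\ \text{ for all }\rho\subseteq W,\qquad
\Phi_{e'}^{X\oplus(F_{j'}\cup\rho)}(t)\uparrow\ \text{ for all }\rho\subseteq W'.
\]
\begin{itemize}
\item Case 1: some $\Pcal_t$ is nonempty. Choose a member by Lemma~\ref{lem:basis}(1), relative to $X\oplus Z$, and replace $Z$ by an infinite part of it. This forces one of the two functionals to be partial.
\item Case 2: every $\Pcal_t$ is empty. By compactness, $X\oplus Z$ can find, for each $t$, finitely many convergent computations which witness this. Let $V_t$ be the union of their outputs. Since $i\in\Lambda(X\oplus Z)$, some $V_t$ is included in $A_i$. One of the computations for this $t$ excludes the partition with $W'=Z\cap\chi^{-1}(j)$. Its set $\rho$ can be added to the corresponding stem, because $W$ omits the color $j$ and $W'$ omits the color $j'$. After removing an initial segment of $Z$, we obtain the desired extension.
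\end{itemize}

Put $S_j=\Lambda(X\oplus G_j)$. By the claim, $S_j\cup S_{j'}=\Lambda(X)$ whenever $j\neq j'$. So each element of $\Gamma$ is missing from at most one $S_j$. By Lemma~\ref{lem:rich}, at most one $S_j$ is not rich. As $K\geq|\Gamma|+2$, some $X\oplus G_j$ is $\Gamma$-tame.
\end{proof}

\subsection{$\fs[2]$ preserves tameness}

We raise the depth by alternating two steps. The first is the usual passage to the limit along a cohesive set~\cite{CJS}.

\begin{lemma}\label{lem:limit}
$\fs[0]$ preserves tameness. If $\fs[s]$ strongly preserves tameness, then $\fs[s+1]$ preserves tameness.
\end{lemma}
\begin{proof}
Let $X$ be $\Gamma$-tame, let $Y\leq_TX$ be infinite, and let $f$ be an $X$-computable set mapping of width $b$. Freeness of a finite set is decidable from $X$. Suppose that $F$ is finite and free, that $y$ lies above $F$, and that $F\cup\{y\}$ is not free. Then one of the following holds:
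\begin{itemize}
\item[(i)] $y\in f(\sigma)$ for some $\sigma\subseteq F$;
\item[(ii)] $w\in f(\sigma\cup\{y\})$ for some $\sigma\subseteq F$ and $w\in F$.
\end{itemize}
Only finitely many $y$ satisfy (i). If $f$ has depth $0$, then (ii) is impossible, so $X$ computes an infinite free subset of $Y$ by adding one element at a time.

Now let $f$ have depth $s+1$. By Lemma~\ref{lem:basis}(2), take $C\subseteq Y$ cohesive for the sets $R_{\sigma,w}=\{y:w\in f(\sigma\cup\{y\})\}$, with $X\oplus C$ being $\Gamma$-tame. Let $f^*$ be the set of pairs $(\sigma,w)$ such that $C$ is almost included in $R_{\sigma,w}$. It is a set mapping of width $b$ and depth $s$. By hypothesis, there is an infinite $f^*$-free set $G\subseteq C$ such that $X\oplus C\oplus G$ is $\Gamma$-tame. For finite $F\subseteq G$, cohesiveness shows that only finitely many $y\in G$ satisfy (ii). So $X\oplus G$ computes an infinite $f$-free subset of $G$.
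\end{proof}

The second step uses sufficient families of finite sets, in the manner of Liu and Patey~\cite{LP}. The width that such a family must handle will depend on the number of indices protected so far.

\begin{proposition}\label{prop:strong}
Let $s\leq1$. If $\fs[s]$ preserves tameness, then it strongly preserves tameness.
\end{proposition}
\begin{proof}
Let $X$ be $\Gamma$-tame, let $Y\leq_TX$ be infinite, and let $f$ be an arbitrary set mapping of width $b$ and depth $s$. A \emph{condition} is a triple $(F,Z,\Delta)$ such that
\begin{itemize}
\item[(a)] $F<Z$ are subsets of $Y$, with $F$ finite and $Z$ infinite;
\item[(b)] $\Delta\supseteq\Gamma$ is finite and $X\oplus Z$ is $\Delta$-tame;
\item[(c)] $f(\sigma)\cap F=\emptyset$ for every finite $\sigma\subseteq F\cup Z$.
\end{itemize}
An extension adds elements of $Z$ to $F$, shrinks $Z$ and enlarges $\Delta$. The triple $(\emptyset,Y,\Gamma)$ is a condition.

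Given a condition, put $b^*=2^{|F|}(|\Delta|+2)b$. A finite family $\Ecal$ of finite subsets of $Z$ is \emph{sufficient} if every set mapping of width $b^*$ and depth $s$ has a free set in $\Ecal$.

\begin{lemma}\label{lem:extend}
If $\Ecal$ is sufficient for $(F,Z,\Delta)$, then there is an extension $(F\cup\rho,Z',\Delta)$ with $\rho\in\Ecal$.
\end{lemma}
\begin{proof}
Let $E=F\cup\bigcup\Ecal$. Color each $y\in Z$ above $E$ by the function $\sigma\mapsto f(\sigma\cup\{y\})\cap E$, defined on the subsets of $E$. By Lemma~\ref{lem:colors}, there is an infinite $Z'\subseteq Z$ above $E$, carrying at most $|\Delta|+1$ colors, such that $X\oplus Z'$ is $\Delta$-tame. For $\sigma\subseteq E\setminus F$, put
\[
f^*(\sigma)=E\cap\bigcup_{\tau\subseteq F}\Bigl(f(\tau\cup\sigma)\cup\bigcup_{y\in Z'}f(\tau\cup\sigma\cup\{y\})\Bigr).
\]
This is a set mapping of width $b^*$ and depth $s$. Let $\rho\in\Ecal$ be $f^*$-free.

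It remains to check (c). Suppose that $\sigma\subseteq F\cup\rho\cup Z'$ and $w\in f(\sigma)\cap(F\cup\rho)$. By (c) for the given condition, $w\in\rho$. All elements of $Z'$ exceed $w$, so $|\sigma\cap Z'|\leq s\leq1$. Hence $w\in f^*(\sigma\cap\rho)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:force}
For every condition $(F,Z,\Delta)$, every $i\in\Delta$ and every $e$, some extension forces that $\Phi_e^{X\oplus G}$ is partial or has a value included in $A_i$.
\end{lemma}
\begin{proof}
Let $\Pcal_t$ be the class of all set mappings $\tilde f$ of width $b^*$ and depth $s$ such that $\Phi_e^{X\oplus(F\cup\rho)}(t)\uparrow$ for every finite $\tilde f$-free $\rho\subseteq Z$. Since set mappings are sets of pairs, this is a $\Pi^{0,X\oplus Z}_1$ class in $2^\omega$, uniformly in $t$.
\begin{itemize}
\item Case 1: some $\Pcal_t$ is nonempty. By Lemma~\ref{lem:basis}(1), it has a member $\tilde f$ such that $X\oplus Z\oplus\tilde f$ is $\Delta$-tame. Since $\fs[s]$ preserves tameness, there is an infinite $\tilde f$-free $Z'\subseteq Z$ such that $X\oplus Z'$ is $\Delta$-tame. The extension $(F,Z',\Delta)$ forces $\Phi_e^{X\oplus G}(t)\uparrow$.
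\item Case 2: every $\Pcal_t$ is empty. By compactness, $X\oplus Z$ can find, for each $t$, a sufficient family $\Ecal_t$ such that $\Phi_e^{X\oplus(F\cup\rho)}(t)\downarrow$ for all $\rho\in\Ecal_t$. Let $V_t$ be the union of these outputs. Since $i\in\Lambda(X\oplus Z)$, some $V_t$ is included in $A_i$. Apply Lemma~\ref{lem:extend} to $\Ecal_t$.\qedhere
\end{itemize}
\end{proof}

Take a sufficiently generic filter. Let $G$ be the union of its sets $F$, and let $D$ be the union of its sets $\Delta$. By (c), $G$ is $f$-free. A singleton $\{y\}$ is $\tilde f$-free unless $y\in\tilde f(\emptyset)$, so any $b^*+1$ singletons from $Z$ form a sufficient family. By Lemma~\ref{lem:extend}, $G$ is infinite. For any condition, $\Lambda(X\oplus Z)$ is rich, so a copy of any given pattern can be added to $\Delta$. Hence $D$ is rich. Finally, Lemma~\ref{lem:force} gives $\Gamma\subseteq D\subseteq\Lambda(X\oplus G)$. This proves Proposition~\ref{prop:strong}.
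\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:omega}]
By Lemma~\ref{lem:limit} and Proposition~\ref{prop:strong}, applied for $s=0$ and then for $s=1$, the problem $\fs[2]$ preserves tameness.

Let $X$ be tame. By Lemma~\ref{lem:basis}(1), each $X$-computable instance of $\wkl$ has a solution $G$ with $X\oplus G$ tame. The same holds for an $X$-computable instance $\chi$ of $\rt^2_2$. Indeed, Lemma~\ref{lem:basis}(2) gives a set $C$, with $X\oplus C$ tame, along which all the limits $\lim_{y\in C}\chi(x,y)$ exist. Lemma~\ref{lem:colors}, with $\Gamma=\emptyset$, gives an infinite $G\subseteq C$ on which this limit is constant and such that $X\oplus G$ is tame. Then $X\oplus G$ computes an infinite homogeneous set.

We can therefore build tame sets $\emptyset=X_0\leq_TX_1\leq_T\cdots$ such that every $X_m$-computable instance of $\wkl$, $\rt^2_2$ or $\fs[2]$ has a solution computable in some $X_{m'}$. The Turing ideal that they generate is an $\omega$-model of these three statements. All its members are tame, so by Proposition~\ref{prop:instance} it does not satisfy $\ts^3$.
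\end{proof}

The restriction $s\leq1$ in Proposition~\ref{prop:strong} comes from Lemma~\ref{lem:colors}, which handles only colorings of singletons. We leave the higher exponents open for $\omega$-models.

\begin{question}\label{q:omega}
For $n\geq4$, is there an $\omega$-model of $\rca+\rrt^n_2$ in which $\ts^n$ fails?
\end{question}

\end{document}
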